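\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PSF}{\mathsf{PSF}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Sparse bounds by velocity averaging]{Sparse domination of rough singular integrals by velocity averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
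We give a short proof of the $(1,p)$ sparse bounds of Conde-Alonso, Culiuc, Di Plinio and Ou for rough homogeneous singular integrals $T_\Omega$ and for Bochner--Riesz means at the critical index. Both follow from one $L^2$ estimate for the action of the kernel on Calder\'on--Zygmund atoms, which comes from a first order transport identity and Plancherel's theorem. There is no decomposition in frequency, and the weak-$L^1$ theorems of Seeger and Christ are not used. The argument needs only $\Omega\in L^{p'}(S^{d-1})$. This condition is weaker than the original one, and it is necessary.
\end{abstract}

\maketitle

\section{Introduction and main results}

A sparse bound controls the bilinear form of a singular operator by a positive sum of local averages. Call a collection $\mathcal S$ of cubes in $\R^d$ \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge \frac12 3^{-d}|Q|$, and put
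\[
\PSF_p(f,g):=\sup_{\mathcal S\text{ sparse}}\ \sum_{Q\in\mathcal S}|Q|\langle f\rangle_{1,Q}\langle g\rangle_{p,Q},
\qquad
\langle g\rangle_{p,Q}:=\Big(\frac1{|Q|}\int_Q|g|^p\Big)^{1/p}.
\]
This quantity increases with $p$, $|f|$ and $|g|$. Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} showed that it dominates the forms of two classical operators outside the Calder\'on--Zygmund class. These are the rough singular integral and the critical Bochner--Riesz mean,
\[
T_\Omega f(x)=\mathrm{p.v.}\int_{\R^d}f(x-y)\frac{\Omega(y/|y|)}{|y|^d}\dd y,
\qquad
\widehat{Bf}(\xi)=(1-|\xi|^2)_+^{\frac{d-1}2}\,\widehat f(\xi).
\]

Because the average of $f$ is taken in $L^1$, such bounds imply weak-$L^1$ estimates, and their proofs have been built on the weak-$L^1$ theory. For $T_\Omega$, the proof in \cite{CCDO} refines the microlocal argument of Seeger \cite{Seeger}. There the kernel is split by directional Fourier multipliers into a part estimated in $L^2$ and a part estimated in $L^1$, and the second part requires a further Littlewood--Paley decomposition. For $B$, a separate argument uses the oscillatory integral estimates of Christ \cite{Christ}. Lerner \cite{Lerner} found another proof for bounded $\Omega$, which takes Seeger's lemmas as input. The recent extensions to maximal truncations by Wu \cite{Wu} and Chen and Lu \cite{CL} also rest on microlocal decompositions. Di Plinio, Hyt\"onen and Li \cite{DHL} need only Fourier transform decay, but obtain $L^{1+\varepsilon}$ averages of both functions.

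In this article we show that the splitting of the kernel can be dispensed with. The whole kernel obeys an $L^2$ estimate on atoms, in every dimension, and one elementary computation proves it for both operators.

\subsection{Main results}
Norms on $S^{d-1}$ are taken with respect to the normalized surface measure $\sigma$. In the next three statements, $C$ depends only on $d$, and $f\in L^t(\R^d)$, $g\in L^{t'}(\R^d)$ for some $1<t<\infty$.

\begin{theorem}\label{thmA}
Let $1<p<\infty$ and let $\Omega\in L^{p'}(S^{d-1})$ have mean zero. Then
\[
|\langle T_\Omega f,g\rangle|\le Cpp'\|\Omega\|_{p'}\,\PSF_p(f,g).
\]
\end{theorem}

The hypothesis in \cite{CCDO} is stronger. It is expressed through
\[
[\Omega]_q:=q\int_0^\infty\log(\mathrm e+u)\,\sigma\{|\Omega|>u\}^{1/q}\dd u,
\qquad
\|\Omega\|_{L^{q,1}\log L}:=\inf\{a>0:[\Omega/a]_q\le1\}.
\]
We recover Theorem A of that paper with the same dependence on all exponents.

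\begin{corollary}\label{corA}
If $\Omega$ has mean zero, then
\[
|\langle T_\Omega f,g\rangle|\le Cp'\,\PSF_p(f,g)
\begin{cases}
\|\Omega\|_{L^{q,1}\log L}, & 1<q<\infty,\ q'\le p<\infty,\\
\|\Omega\|_\infty, & 1<p<\infty.
\end{cases}
\]
If $\|\Omega\|_q=1$, the first norm may be replaced by $[\Omega]_q$.
\end{corollary}

\begin{remark}\label{remnorm}
The functional $[\Omega]_q$ is not homogeneous. The proof in \cite[Section 4]{CCDO} assumes $\|\Omega\|_q=1$, while \cite{CL} uses the Luxemburg form above. The corollary covers both conventions. With no normalization at all, we obtain the constant $Cq'p'[\Omega]_q$, and Appendix \ref{app} shows that the factor $q'$ cannot then be reduced.
\end{remark}

The same proof gives Theorem B of \cite{CCDO}.

\begin{theorem}\label{thmB}
For $1<p<\infty$ we have $|\langle Bf,g\rangle|\le Cp'\,\PSF_p(f,g)$.
\end{theorem}

\subsection{The idea of the proof and plan of the article}
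Suppose that the kernel lives at scale $\rho$ and the atom at scale $\delta\rho$. The kernel is smooth along rays. If we restrict it to a cone of aperture $\delta$ about $e$, its derivative in the direction $e$ is therefore $\delta$ times a divergence, plus a term of relative size $1/\rho$. The atom has mean zero, so it is $\delta\rho$ times a divergence. Together these facts show that the contribution $U_e$ of the cone solves
\[
e\cdot\nabla U_e=\delta\dv W_e ,
\]
where $W_e$ satisfies the same size estimates as $U_e$. The scale $\rho$ has disappeared from this equation, so all scales are treated at once. Averaging in $e$ then gains a power of $\delta$ in $L^2$.

This last step is the velocity averaging argument of Golse, Lions, Perthame and Sentis \cite{GLPS}; see \cite{PS} for right-hand sides that carry a full derivative. To our knowledge it has not been applied to the present problem. Several other ingredients are borrowed. Estimating the bad part in $L^2$, with decay in the gap between scales, goes back to Fefferman \cite{Fef}, Christ \cite{Christ}, and Christ and Rubio de Francia \cite{CRF}. The cones of aperture $\delta$, their approximate orthogonality and the counting of cubes in tubes are from Seeger \cite{Seeger}. The recursion is of the kind used by Lacey \cite{Lacey,Lacey2}, and playing a decaying estimate against a trivial one follows \cite{CCDO}. As in \cite{Wu,CL}, the bounded part of $f$ is handled by a local $L^{p'}$ bound.

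Section \ref{secsparse} derives a sparse bound from the $L^2$ estimate, by a plain dyadic stopping time. The abstract principle of \cite{CCDO}, with its Whitney collections and localized spaces, is neither used nor reproved. Section \ref{secL2} proves the $L^2$ estimate. Theorems \ref{thmA} and \ref{thmB} are deduced in Sections \ref{secA} and \ref{secB}. Apart from textbook results, we quote only the $L^t$ boundedness of $T_\Omega$ \cite{CZ}, which serves to pass to limits. The appendix, on sharpness, is not needed for the proofs.

\subsection*{Notation}
We write $x'=x/|x|$, $\langle f,g\rangle=\int fg$ and $\widehat f(\xi)=\int f(x)\mathrm e^{-ix\cdot\xi}\dd x$. Another normalization of the Fourier transform changes $B$ by a dilation, which does not affect sparse bounds. A dyadic cube $L$ has center $c_L$ and sidelength $\ell(L)=2^{j_L}$. We fix once and for all $\varphi\in C_c^\infty((\frac14,1))$ with $\sum_{j\in\Z}\varphi(2^{-j}r)=1$ for $r>0$. Constants denoted by $C$ or implied by $\lesssim$ depend only on $d$.

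\section{A sparse bound for finitely many scales}\label{secsparse}

\subsection{The kernels and the statement}
Let $\lambda,\gamma\in\R$, with $\lambda=0$ if $d=1$. For $\Omega\in L^1(S^{d-1})$ and $j\in\Z$ put
\begin{equation}\label{kernel}
K_j^\Omega(x):=\frac{\Omega(x')}{|x|^d}\cos(\lambda|x|+\gamma)\,\varphi(2^{-j}|x|).
\end{equation}
We omit the superscript when $\Omega$ is fixed. No cancellation of $\Omega$ is assumed in this section or the next. Given a finite set $J\subset\Z$, define
\[
S_kf:=\sum_{j\in J,\ j\le k}K_j*f,\qquad S:=S_{\max J},\qquad A:=\sup_k\|S_k\|_{L^2\to L^2}.
\]

\begin{theorem}\label{thmC}
Let $1<p<\infty$ and $\Omega\in L^{p'}(S^{d-1})$. For bounded, compactly supported $f$ and $g$,
\[
|\langle Sf,g\rangle|\lesssim\mathbf C\,\PSF_p(f,g),\qquad \mathbf C:=p'A+pp'\|\Omega\|_{p'}.
\]
\end{theorem}

By a \emph{family of atoms} we mean functions $b_L$, indexed by a collection $\cL$ of pairwise disjoint dyadic cubes, such that
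\[
b_L=0\text{ outside }L,\qquad\int b_L=0,\qquad\|b_L\|_1\lesssim|L|.
\]
Theorem \ref{thmC} rests on the following estimate, proved in Section \ref{secL2}.

\begin{proposition}\label{key}
For every finite family of atoms, every $\Omega\in L^2(S^{d-1})$ and every integer $s\ge1$,
\[
\Big\|\sum_{L\in\cL}K^\Omega_{j_L+s}*b_L\Big\|_2\lesssim2^{-s/4}\|\Omega\|_2\Big(\sum_{L\in\cL}|L|\Big)^{1/2}.
\]
\end{proposition}

Its first consequence will take care of the good part of $f$.

\begin{lemma}\label{Lp}
If $1<p\le2$, then $\|S_k\|_{L^{p'}\to L^{p'}}=\|S_k\|_{L^p\to L^p}\lesssim p'(A+\|\Omega\|_2)$.
\end{lemma}

\begin{proof}
The two norms agree because $S_k$ is a convolution operator. Normalize $A+\|\Omega\|_2=1$. Let $f=h+\sum_Lb_L$ be the Calder\'on--Zygmund decomposition of $f\in L^1$ at height $1$, so that $\|h\|_2^2+\sum|L|\lesssim\|f\|_1$. If $j\le j_L$, then $K_j*b_L$ vanishes outside $3L$. Hence, outside $\bigcup3L$,
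\[
S_kf=S_kh+\sum_{s\ge1}\ \sum_{L:\ j_L+s\in J,\ j_L+s\le k}K_{j_L+s}*b_L .
\]
Each inner sum is finite, since there are finitely many cubes of each size. By Proposition \ref{key}, the right-hand side has $L^2$ norm $\lesssim\|f\|_1^{1/2}$. Thus $|\{|S_kf|>1\}|\lesssim\|f\|_1$, and $S_k$ is of weak type $(1,1)$ with constant $\lesssim1$. Marcinkiewicz interpolation with the $L^2$ bound gives the claim for $p\le\frac32$, and Riesz--Thorin interpolation gives it for $\frac32\le p\le2$.
\end{proof}

\subsection{The stopping time}
For a dyadic cube $I$, set $T_If:=S_{j_I}(f\one_I)$. This function vanishes outside $3I$, and $T_I=0$ if $j_I<\min J$.

\begin{lemma}\label{step}
In the setting of Theorem \ref{thmC}, each dyadic cube $Q$ contains a collection $\cL$ of pairwise disjoint dyadic cubes such that $\sum_{L\in\cL}|L|\le\frac12|Q|$ and
\[
\Big|\langle T_Qf,g\rangle-\sum_{L\in\cL}\langle T_Lf,g\rangle\Big|\lesssim\mathbf C\,|Q|\langle f\rangle_{1,Q}\langle g\rangle_{p,3Q}.
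\]
\end{lemma}

\begin{proof}
We may assume that $f=f\one_Q$ and $g=g\one_{3Q}$. If $f$, $g$ or $\Omega$ vanishes, take $\cL=\varnothing$. Otherwise normalize $\langle f\rangle_{1,Q}=\langle g\rangle_{p,3Q}=\|\Omega\|_{p'}=1$.

Let $F=|f|+|g|^p$, so that $\|F\|_1\lesssim|Q|$. Let $\cL$ consist of the maximal dyadic cubes $L\subset Q$ with $\langle F\rangle_{1,3L}>C_0$. By the Hardy--Littlewood maximal theorem, $\sum|L|\le\frac12|Q|$ if the dimensional constant $C_0$ is large enough. In particular $Q\notin\cL$. By maximality, and by passing to the parent when $I=L$,
\begin{equation}\label{avg}
\langle F\rangle_{1,3I}\lesssim1\quad\text{whenever $I$ is dyadic and $L\subset I\subset Q$ for some $L\in\cL$.}
\end{equation}
Put $b_L=(f-|L|^{-1}\int_Lf)\one_L$ and $h=f-\sum b_L$. By \eqref{avg} and Lebesgue's differentiation theorem, the $b_L$ form a family of atoms and $\|h\|_\infty\lesssim1$. The definition of $T_I$ gives
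\begin{equation}\label{split}
T_Qf-\sum_{L\in\cL}T_Lf=T_Qh-\sum_{L\in\cL}T_Lh+\sum_{s\ge1}\sum_{L\in\cL_s}K_{j_L+s}*b_L,
\end{equation}
where $\cL_s=\{L\in\cL:j_L+s\in J,\ j_L+s\le j_Q\}$ is finite. The series converges absolutely in $L^1$.

\smallskip\noindent\textsc{The good part.}
If $I=Q$ or $I\in\cL$, then $\langle g\rangle_{p,3I}\lesssim1$. Using Lemma \ref{Lp} when $p\le2$ and the $L^2$ bound when $p>2$, we get
\[
|\langle T_Ih,g\rangle|=|\langle S_{j_I}(h\one_I),g\one_{3I}\rangle|\lesssim\mathbf C|I|.
\]
The sum of these terms is $\lesssim\mathbf C|Q|$.

\smallskip\noindent\textsc{The bad part.}
Fix $s\ge1$. For $0\le\operatorname{Re}z\le1$ define
\[
\Omega_z=|\Omega|^{p'z}\sgn\Omega,\qquad g_z=|g|^{p(1-z)}\sgn g,\qquad
G_s(z)=\sum_{L\in\cL_s}\langle K^{\Omega_z}_{j_L+s}*b_L,g_z\rangle,
\]
where $\sgn w=w/|w|$ and $\sgn0=0$. The quantity to be estimated is $G_s(1/p')$.

Let $y\in L\in\cL_s$ and $j=j_L+s$, and let $I\subset Q$ be the ancestor of $L$ with $j_I=j$. Since $|\Omega_z(\theta)g_z(x)|\le|\Omega(\theta)|^{p'}+|g(x)|^p$, estimate \eqref{avg} yields
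\[
\int|K_j^{\Omega_z}(x-y)g_z(x)|\dd x\lesssim\|\Omega\|_{p'}^{p'}+\langle g\rangle_{p,3I}^p\lesssim1.
\]
Hence $|G_s(z)|\lesssim\sum\|b_L\|_1\lesssim|Q|$ on the whole strip. By dominated convergence, $G_s$ is continuous there and holomorphic in the interior.

On the line $\operatorname{Re}z=\frac12$ we have $\|\Omega_z\|_2=1$ and $\|g_z\|_2^2=|3Q|$, so Proposition \ref{key} gives $|G_s(z)|\lesssim2^{-s/4}|Q|$. The three lines theorem, applied on the half of the strip containing $1/p'$, shows that
\[
|G_s(1/p')|\lesssim2^{-s/(2\max\{p,p'\})}|Q|.
\]
The sum over $s\ge1$ is $\lesssim pp'|Q|$. In view of \eqref{split}, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
After a translation, $f$ is supported in a dyadic cube $Q_0$ with $j_{Q_0}\ge\max J$, and then $Sf=T_{Q_0}f$. Apply Lemma \ref{step} to $Q_0$, then to each of its stopping cubes, and so on, discarding the cubes with $j_I<\min J$. The process ends with a finite collection $\mathcal T$ such that
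\[
|\langle Sf,g\rangle|\lesssim\mathbf C\sum_{I\in\mathcal T}|I|\langle f\rangle_{1,I}\langle g\rangle_{p,3I}
\le\mathbf C\sum_{I\in\mathcal T}|3I|\langle f\rangle_{1,3I}\langle g\rangle_{p,3I}.
\]
Removing from each $I\in\mathcal T$ its stopping cubes leaves pairwise disjoint sets of measure at least $\frac12|I|$. Thus $\{3I:I\in\mathcal T\}$ is sparse.\qed

\section{The $L^2$ estimate}\label{secL2}

Here we prove Proposition \ref{key}. Writing the cosine as a combination of two exponentials, we may replace it by $\mathrm e^{i\lambda|x|}$ in \eqref{kernel}. Put
\[
\delta=2^{-s},\qquad\rho_L=\ell(L)/\delta,\qquad\tau_e=\{\theta\in S^{d-1}:|\theta-e|\le\delta\}\quad(e\in S^{d-1}).
\]
For a scalar or vector function $\omega$ on $S^{d-1}$ and $\psi\in C_c^\infty((\frac14,1))$, let
\[
k_L[\omega,\psi](x):=\frac{\omega(x')}{|x|^d}\,\mathrm e^{i\lambda|x|}\,\psi(|x|/\rho_L).
\]
The function to be estimated is $u=\sum_{L\in\cL}k_L[\Omega,\varphi]*b_L$.

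\subsection{A size estimate in one direction}
The first lemma uses no cancellation.

\begin{lemma}\label{tube}
Suppose that $\omega\in L^2(S^{d-1})$ vanishes outside $\tau_e$, and that $a_L$ vanishes outside $L$ and satisfies $\|a_L\|_1\lesssim|L|$. Then
\[
\Big\|\sum_{L\in\cL}k_L[\omega,\psi]*a_L\Big\|_2^2\lesssim\|\psi\|_\infty^2\,\delta^{d-1}\|\omega\|_2^2\sum_{L\in\cL}|L|.
\]
\end{lemma}

\begin{proof}
Normalize $\|\psi\|_\infty=\delta^{d-1}\|\omega\|_2^2=1$ and let $F_L=|k_L[\omega,\psi]|*|a_L|$. By Young's inequality,
\[
\|F_L\|_2\lesssim\rho_L^{-d/2}\|\omega\|_2|L|=(\delta|L|)^{1/2}.
\]
Moreover, $F_L$ is supported within distance $C\ell(L)$ of the segment $c_L+[0,\rho_L]e$. Let $\mathcal N(L)$ be the set of $L'\in\cL$ with $\ell(L')\le\ell(L)$ and $\langle F_L,F_{L'}\rangle\ne0$. These cubes are disjoint and lie within distance $C\ell(L)$ of $c_L+[-\rho_L,\rho_L]e$. Therefore
\[
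\sum_{L'\in\mathcal N(L)}|L'|\lesssim\rho_L\,\ell(L)^{d-1}=|L|/\delta.
\]
Let $D$ be the least constant such that $\|\sum_{L\in\cL'}F_L\|_2\le D(\sum_{L\in\cL'}|L|)^{1/2}$ for all $\cL'\subset\cL$. It is finite because $\cL$ is finite. For any $\cL'\subset\cL$, expand the square and apply the definition of $D$ to $\mathcal N(L)$:
\[
\Big\|\sum_{L\in\cL'}F_L\Big\|_2^2\le2\sum_{L\in\cL'}\|F_L\|_2\Big\|\sum_{L'\in\mathcal N(L)}F_{L'}\Big\|_2\lesssim D\sum_{L\in\cL'}|L|.
\]
Hence $D^2\lesssim D$, that is, $D\lesssim1$.
\end{proof}

\subsection{The transport equation}
Define
\[
\omega_e:=\frac{\Omega\one_{\tau_e}}{\sigma(\tau_e)},\qquad U_e:=\sum_{L\in\cL}k_L[\omega_e,\varphi]*b_L.
\]
The measure $\sigma(\tau_e)$ is independent of $e$ and comparable to $\delta^{d-1}$, and $\theta\in\tau_e$ if and only if $e\in\tau_\theta$. By Fubini's theorem,
\begin{equation}\label{fubini}
u=\int U_e\dd\sigma(e),\qquad\int\delta^{d-1}\|\omega_e\|_2^2\dd\sigma(e)\lesssim\|\Omega\|_2^2.
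\end{equation}

\begin{lemma}\label{transport}
There are vector fields $W_e\in L^1\cap L^2$ such that, in the sense of distributions,
\begin{equation}\label{pde}
(e\cdot\nabla-i\lambda)U_e=\delta\dv W_e,
\end{equation}
and
\begin{equation}\label{size}
\int\big(\|U_e\|_2^2+\|W_e\|_2^2\big)\dd\sigma(e)\lesssim\|\Omega\|_2^2\sum_{L\in\cL}|L|.
\end{equation}
\end{lemma}

\begin{proof}
We first write each atom as a divergence. Let
\[
\beta_L(x):=-\frac1{\ell(L)}\int_0^1\frac{x-c_L}{t}\;b_L\Big(c_L+\frac{x-c_L}t\Big)\frac{\mathrm dt}{t^d}.
\]
This field vanishes outside $L$, by convexity. The substitution $x=c_L+t(y-c_L)$ shows that $\|\beta_L\|_1\le\sqrt d\,\|b_L\|_1$ and that, for every test function $\phi$,
\[
-\ell(L)\int\beta_L\cdot\nabla\phi=\int b_L(y)\big(\phi(y)-\phi(c_L)\big)\dd y=\int b_L\phi.
\]
The last equality uses $\int b_L=0$. Thus
\begin{equation}\label{atomdiv}
b_L=\ell(L)\dv\beta_L.
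\end{equation}

Next, let $k=k_L[\omega_e,\varphi]$ and $\widetilde\varphi(r)=\varphi'(r)-\varphi(r)/r$. Integration by parts along rays, which needs no regularity of $\omega_e$, gives
\[
\dv(x'k)=r^{1-d}\partial_r(r^{d-1}k)=i\lambda k+\rho_L^{-1}k_L[\omega_e,\widetilde\varphi],\qquad r=|x|.
\]
Set $\widetilde\omega_e(\theta)=\delta^{-1}(e-\theta)\omega_e(\theta)$, so that $|\widetilde\omega_e|\le|\omega_e|$. Since $e\cdot\nabla k=\dv((e-x')k)+\dv(x'k)$, we have
\[
(e\cdot\nabla-i\lambda)k=\delta\dv k_L[\widetilde\omega_e,\varphi]+\frac{\delta}{\ell(L)}\,k_L[\omega_e,\widetilde\varphi].
\]
Convolve with $b_L$, use \eqref{atomdiv} in the last term, and sum over $L$. The result is \eqref{pde} with
\[
W_e:=\sum_{L\in\cL}k_L[\widetilde\omega_e,\varphi]*b_L+\sum_{L\in\cL}k_L[\omega_e,\widetilde\varphi]*\beta_L.
\]
Lemma \ref{tube} applies to $U_e$ and to both sums in $W_e$. Together with \eqref{fubini}, it gives \eqref{size}.
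\end{proof}

\subsection{Proof of Proposition \ref{key}}
Fix $\xi\ne0$ and put
\[
w(e):=1+\delta^{-2}\big(e\cdot\xi'-\lambda/|\xi|\big)^2.
\]
Taking Fourier transforms in \eqref{pde} gives $|e\cdot\xi-\lambda|\,|\widehat{U_e}(\xi)|\le\delta|\xi|\,|\widehat{W_e}(\xi)|$. Consequently
\[
w(e)|\widehat{U_e}(\xi)|^2\le|\widehat{U_e}(\xi)|^2+|\widehat{W_e}(\xi)|^2.
\]
If $d\ge2$, the variable $e\cdot\xi'$ has density $c_d(1-t^2)^{(d-3)/2}\le c_d(1-t^2)^{-1/2}$ on $(-1,1)$. Hence
\begin{equation}\label{slab}
\sigma\{e:e\cdot\xi'\in I\}\lesssim|I|^{1/2}\qquad\text{for every interval }I.
\end{equation}
Cutting the line into intervals of length $\delta$, we obtain
\[
\int\frac{\mathrm d\sigma(e)}{w(e)}\lesssim\sum_{n\ge0}\frac{\delta^{1/2}}{1+n^2}\lesssim\delta^{1/2}.
\]
This also holds for $d=1$, where $\lambda=0$ and $w\ge\delta^{-2}$. By \eqref{fubini} and the Cauchy--Schwarz inequality with weight $w$,
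\[
|\widehat u(\xi)|^2\lesssim\delta^{1/2}\int\big(|\widehat{U_e}(\xi)|^2+|\widehat{W_e}(\xi)|^2\big)\dd\sigma(e).
\]
Integrate in $\xi$ and use Plancherel's theorem and \eqref{size}. We get $\|u\|_2^2\lesssim\delta^{1/2}\|\Omega\|_2^2\sum|L|$, as required.\qed

\section{Proof of Theorem \ref{thmA}}\label{secA}

Take $\lambda=\gamma=0$ and $J=[-n,n]\cap\Z$. We recall the classical computation that bounds $A$. Let $\Psi(t)=\int_0^\infty\varphi(r)\mathrm e^{-irt}\,\mathrm dr/r$, a Schwartz function. Since $\Omega$ has mean zero,
\[
\widehat{K_j}(\xi)=c_d\int\Omega(\theta)\big(\Psi(2^j\theta\cdot\xi)-\Psi(2^j|\xi|)\big)\dd\sigma(\theta).
\]
The difference in parentheses is $O(2^j|\xi|)$, $O(1)$ and $O(|2^j\theta\cdot\xi|^{-1})$. The sum over $j$ of its absolute values is therefore $\lesssim1+\log(1/|\theta\cdot\xi'|)$. This function of $\theta$ has $L^p$ norm $\lesssim p$, by \eqref{slab} if $d\ge2$ and trivially if $d=1$. By H\"older's inequality, $A\lesssim p\|\Omega\|_{p'}$. Theorem \ref{thmC} now gives
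\[
|\langle Sf,g\rangle|\lesssim pp'\|\Omega\|_{p'}\PSF_p(f,g)
\]
for bounded, compactly supported $f$ and $g$, uniformly in $n$.

By \cite{CZ}, $T_\Omega$ is bounded on $L^t$ for all $1<t<\infty$ whenever $\Omega$ has mean zero and lies in $L^q$ for some $q>1$. As $n\to\infty$, we have $\langle Sf,g\rangle\to\langle T_\Omega f,g\rangle$ for $f,g\in C_c^\infty$. The uniform bound on $A$ extends this convergence to $f,g\in L^2$. This proves the theorem for bounded, compactly supported functions. For general $f\in L^t$ and $g\in L^{t'}$, apply it to $f\one_{\{|x|+|f|\le n\}}$ and $g\one_{\{|x|+|g|\le n\}}$. These converge in norm, and their sparse form is at most $\PSF_p(f,g)$.\qed

\subsection{Proof of Corollary \ref{corA}}
Let $N_p(\omega)$ be the least constant in the bound of $|\langle T_{\omega-\int\omega\dd\sigma}f,g\rangle|$ by $\PSF_p(f,g)$. It is a seminorm in $\omega$, and it decreases with $p$. By Minkowski's inequality,
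\[
\|\Omega\|_q\le\int_0^\infty\sigma\{|\Omega|>u\}^{1/q}\dd u\le[\Omega]_q\qquad(q<\infty).
\]
If $2\le q\le\infty$, Theorem \ref{thmA} with exponent $\min\{p,2\}$ gives $N_p(\Omega)\lesssim p'\|\Omega\|_q$. By homogeneity, this settles the corollary in that range.

If $1<q<2$, the same theorem gives
\begin{equation}\label{yano}
N_p(\omega)\lesssim r\|\omega\|_{r'},\qquad2\le r\le q'.
\end{equation}
The choice $r=q'$ proves the bound stated in Remark \ref{remnorm}, and shows that $N_p$ is continuous on $L^q$. To obtain a constant independent of $q$, we extrapolate in the manner of Yano \cite{Yano}. Write $\Omega=\sum_{k\ge0}\Omega_k$, where $\Omega_0=\Omega\one_{\{|\Omega|\le2\}}$ and $\Omega_k=\Omega\one_{\{2^k<|\Omega|\le2^{k+1}\}}$ for $k\ge1$. Let $m_k=\sigma\{|\Omega|>2^k\}$, and apply \eqref{yano} to $\Omega_k$ with $r=\min\{q',k+2\}$. We have
\[
m_k^{1/r'}\le8\big(m_k^{1/q}+8^{-k}\big).
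\]
This is clear if $r=q'$. If $r=k+2$, it follows by considering the cases $m_k\ge8^{-k}$ and $m_k<8^{-k}$. Therefore
\[
N_p(\Omega)\lesssim1+\sum_{k\ge1}k2^k\big(m_k^{1/q}+8^{-k}\big)\lesssim1+[\Omega]_q.
\]
Applied to $\Omega/a$ with $[\Omega/a]_q\le1$, this gives the first assertion. The second follows because $[\Omega]_q\ge1$ when $\|\Omega\|_q=1$.\qed

\section{Proof of Theorem \ref{thmB}}\label{secB}

By monotonicity we may assume $p\le2$. If $d=1$, then $B$ is a linear combination of two modulated Hilbert transforms, and Theorem \ref{thmA} applies. Let $d\ge2$. The kernel of $B$ is a constant multiple of $|x|^{\frac12-d}J_{d-\frac12}(|x|)$, where $J_\nu$ is the Bessel function. It is bounded, and equals
\[
c_d|x|^{-d}\cos(|x|-d\pi/2)+O(|x|^{-d-1})\qquad\text{as }|x|\to\infty;
\]
see \cite[Chapter IV]{SW}. Denote it by $\mathsf B$. Taking $\Omega=c_d$, $\lambda=1$ and $\gamma=-d\pi/2$ in \eqref{kernel}, we have
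\[
\mathsf B=\sum_{j\ge1}K_j+E,\qquad|E(x)|\lesssim(1+|x|)^{-d-1}\lesssim\sum_{j\ge0}2^{-j(d+1)}\one_{\{|x|<2^j\}}.
\]
The triples of the dyadic cubes of one fixed size form a sparse collection, so
\[
|\langle E*f,g\rangle|\lesssim\sum_{j\ge0}2^{-j}\sum_{\ell(I)=2^j}|3I|\langle f\rangle_{1,3I}\langle g\rangle_{1,3I}\lesssim\PSF_p(f,g).
\]

Let $\chi(x)=1-\sum_{j\ge1}\varphi(2^{-j}|x|)$. This is a smooth function, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$. For $k\ge1$,
\[
\sum_{j=1}^kK_j=\chi(2^{-k}\cdot)(\mathsf B-E).
\]
The Fourier transform of the right-hand side is at most $\|\widehat\chi\|_1(1+\|E\|_1)$ in absolute value. Hence $A\lesssim1$ for $J=\{1,\dots,n\}$, uniformly in $n$.

If $f$ and $g$ are bounded and compactly supported, then $\langle Bf,g\rangle=\langle Sf,g\rangle+\langle E*f,g\rangle$ for large $n$, and Theorem \ref{thmC} gives the desired estimate. The same identity and Lemma \ref{Lp} show that $B$ is bounded on $L^t$ for $1<t<\infty$. We pass to general $f$ and $g$ as in Section \ref{secA}.\qed

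\appendix
\section{Sharpness}\label{app}

\subsection{The condition $\Omega\in L^{p'}$ is necessary}
Suppose that $\Omega\in L^1$ has mean zero and that $T_\Omega$ is dominated by $\PSF_p$. Let $f\in C_c^\infty$ be supported in $\{|x|<\frac12\}$, and let $g$ be bounded and supported in $\{1<|x|<2\}$. A cube meeting both supports has sidelength $\gtrsim1$, and a sparse collection contains $O(1)$ such cubes in each dyadic range of sizes. Summing a geometric series gives $\PSF_p(f,g)\le C_{d,p}\|f\|_1\|g\|_p$. Let $f$ run through an approximate identity. By duality, $\Omega(x')|x|^{-d}$ belongs to $L^{p'}$ on the annulus, so $\Omega\in L^{p'}(S^{d-1})$.

\subsection{The growth as $p\to\infty$}
Let $d\ge2$, $p\ge2$ and $q=p'$. Choose a smooth even function $\omega$ on the sphere, supported within distance $2^{-p}$ of $\pm e_1$, with $0\le\omega\lesssim2^{p(d-1)}$ and $\int\omega\dd\sigma=1$. For $\Omega=\omega-1$,
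\[
\|\Omega\|_q\le\lim_{\varepsilon\to0^+}\varepsilon^{-1}[\varepsilon\Omega]_q=q\int_0^\infty\sigma\{|\Omega|>u\}^{1/q}\dd u\lesssim1.
\]
The multiplier of $T_\Omega$ is
\[
m(\xi)=c_d\int\Omega(\theta)\log\frac1{|\theta\cdot\xi'|}\dd\sigma(\theta),\qquad c_d>0,
\]
and $m(e_2)-m(e_1)\gtrsim p$. We use the following consequence of \cite[Proposition 3.4]{GMS} and Burkholder's value $t-1$ for the scalar UMD constant. If a multiplier $m$ is real, even, homogeneous of degree zero and smooth away from the origin, then its norm on $L^t$, $t\ge2$, is at least $\frac14(t-1)(\max m-\min m)$. Thus $\|T_\Omega\|_{L^{2p}\to L^{2p}}\gtrsim p^2$.

On the other hand, if $M$ is the Hardy--Littlewood maximal operator, then
\[
\PSF_p(f,g)\lesssim\int Mf\,\big(M|g|^p\big)^{1/p}\lesssim p\|f\|_{(2p)'}\|g\|_{2p}.
\]
It follows that $N_p(\Omega)\gtrsim p=q'$. So the factor $p$ in Theorem \ref{thmA} is optimal as $p\to\infty$. Testing on $\varepsilon\Omega$ with $\varepsilon\to0$ shows that the factor $q'$ in Remark \ref{remnorm} is optimal as well. We make no claim about the optimality of the factor $p'$ as $p\to1$.

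\end{document}
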